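\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{qst}{Question}

\DeclareMathOperator{\im}{im}

\begin{document}

\title{A short classification of $1$-connected $8$-manifolds\\ with the homology of $S^3\times S^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wang's classification of the $1$-connected Poincar\'e complexes, topological manifolds and smooth manifolds with the homology of $S^3\times S^5$. The manifolds are classified by one surgery and a change of framing. Neither the diffeomorphism group of $S^3\times S^4$ nor Milnor's plumbing pairing is needed.
\end{abstract}

\section{Introduction}\label{sec:1}

Among the simplest manifolds that are not connected up to the middle dimension are those with the homology of a product of two spheres. X.~Wang \cite{Wan18} answered the following:

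\begin{qst}
Which closed $1$-connected $8$-manifolds have the integral homology of $S^3\times S^5$?
\end{qst}

Following Wang, we say that such manifolds, and such Poincar\'e duality spaces, are of type ($\ast$). They occur, for instance, as circle bundles over Aloff--Wallach and Eschenburg spaces. Write $\mathcal P$, $\mathcal T$ and $\mathcal S$ for the sets of Poincar\'e duality spaces, topological manifolds and smooth manifolds of type ($\ast$), taken up to homotopy equivalence, homeomorphism and diffeomorphism, respectively. With the notation of Section \ref{sec:2}, put
\[
X_{r,s}=(S^3\vee S^5)\cup_{[\iota_3,\iota_5]+ra_3\eta_6+s\eta_5\eta_6}e^8,\qquad r,s\in\{0,1\},
\]
so that $X_{0,0}\simeq S^3\times S^5$. Let $\Sigma^8$ be the exotic $8$-sphere. Sphere bundles are always linear.

\begin{thm}[Wang]\label{thm:main}
The following lists are complete and have no repetitions.
\begin{enumerate}
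\item $\mathcal P=\{S^3\times S^5,\ X_{1,0},\ X_{0,1},\ X_{1,1},\ SU(3)\}$.
\item $\mathcal T=\{S^3\times S^5,\ SU(3),\ M_{1,0}\}$. Here $M_{1,0}$ is the unique nontrivial $S^3$-bundle over $S^5$ with a section, and $M_{1,0}\simeq X_{1,0}$.
\item $\mathcal S=\{S^3\times S^5,\ (S^3\times S^5)\#\Sigma^8,\ SU(3),\ M_{1,0}\}$.
\end{enumerate}
\end{thm}

Comparing the three lists gives:

\begin{cor}
Homotopy equivalent topological manifolds of type ($\ast$) are homeomorphic. Neither $X_{0,1}$ nor $X_{1,1}$ has the homotopy type of a closed manifold.
\end{cor}

The hard part of the theorem is (3). Wang's proof, the only one we know of, glues two copies of $S^3\times D^5$ and counts double cosets in the group of concordance classes of diffeomorphisms of $S^3\times S^4$. It needs Levine's structure theory of that group \cite{Lev69}, the computation of two groups of framed knots and of the action of one on the other, and Frank's evaluation of Milnor's plumbing pairing \cite{Fra68}. A full proof of Frank's result is given by Senger and Zhang \cite[Section 9]{SZ22}.

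We use none of these results. One surgery turns a smooth manifold $M$ of type ($\ast$) into a homotopy sphere. If that sphere is standard, then $M$ is an $S^3$-bundle over $S^5$, and there are only three such bundles. It remains to see that the two nontrivial bundles absorb $\Sigma^8$. For this it is enough that each has a framing whose bordism class lies outside the image of $J$. Changing the framings produces elements of $\langle\nu,2\nu,\eta\rangle$ and $\langle\nu,\eta,\nu\rangle$, and these are the brackets by which Toda defines the two generators of $\pi_8^s$. Part (2) then follows by smoothing, with no study of Spivak fibrations.

Section \ref{sec:2} states the classical results we use. Section \ref{sec:3} proves (1) and lists the bundles. Section \ref{sec:4} computes the changes of framing, and Section \ref{sec:5} deduces (3) and (2). Section \ref{sec:6} records what the individual steps owe to earlier work.

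\section{Preliminaries}\label{sec:2}

Let $\iota_n\in\pi_n(S^n)$ be the identity class, and let $\eta_n\in\pi_{n+1}(S^n)$ and $\nu_n\in\pi_{n+3}(S^n)$ be the suspensions of the complex and quaternionic Hopf maps. The stable Hopf classes are $\eta,\nu,\sigma$. Let $b:S^3\to SO(3)$ be the double cover, and put $a_3=Jb\in\pi_6(S^3)$.

Recall that $\pi_k(SO)=0$ for $k=2,4,6$. The inclusion $SU(2)\subset SO$ generates $\pi_3(SO)$, and the $J$-homomorphism sends it to $\pm\nu$. The stable class of $a_3$ is $\pm2\nu$. We write $\im J$ for the image of $\pi_8(SO)$ in $\pi_8^s$. It equals $\{0,\sigma\eta\}$, and it is the set of classes represented by framings of $S^8$.

\begin{lem}[{\cite[Chapters V and XIII]{Tod62}}]\label{lem:groups}
The groups $\pi_4(S^3)$, $\pi_5(S^3)$, $\pi_7(S^5)$ and $\pi_7(S^3)$ have order two, with generators $\eta_3$, $\eta_3\eta_4$, $\eta_5\eta_6$ and $a_3\eta_6=\eta_3\nu_4$, respectively. Moreover $\pi_6(S^3)=\mathbb Z_{12}\{a_3\}$ and $\eta_3\eta_4\eta_5=6a_3$.
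\end{lem}

Toda brackets enter through their usual description \cite[Proposition 1.7]{Tod62}. Let $C=S^3\cup_\beta e^k$, and let $q:C\to S^k$ be the collapse map. For stable maps $w:S^8\to C$ and $u:C\to S^0$ we have
\begin{equation}\label{eq:bracket}
u\circ w\in\pm\langle\, u|_{S^3},\ \beta,\ q\circ w\,\rangle\subset\pi_8^s.
\end{equation}
Since $\pi_8^s\cong\mathbb Z_2\oplus\mathbb Z_2$, signs and odd multiples can be ignored in these brackets.

\begin{lem}[Toda]\label{lem:toda}
The brackets $\langle\nu,2\nu,\eta\rangle$ and $\langle\nu,\eta,\nu\rangle$ are disjoint from $\im J$.
\end{lem}

\begin{proof}
The classes $\varepsilon$ and $\bar\nu$ lie in $\langle\eta,2\nu,\nu\rangle=\langle\nu,2\nu,\eta\rangle$ and in $\langle\nu,\eta,\nu\rangle$, respectively, by their definitions \cite[Chapter VI and (3.9)]{Tod62}. They form a basis of $\pi_8^s$, and $\sigma\eta=\varepsilon+\bar\nu$ \cite[Theorem 7.1 and Lemma 6.4]{Tod62}. As $\pi_5^s=0$, both indeterminacies are contained in $\pi_7^s\circ\eta=\im J$.
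\end{proof}

From manifold theory we use general position, uniqueness of tubular neighbourhoods, and the following facts.

\begin{thm}\label{thm:classical}
\begin{enumerate}
\item \emph{(\cite{KM63}, with the $h$-cobordism theorem.)} The group of homotopy $8$-spheres has order two. A homotopy $7$-sphere bounding a stably parallelizable manifold of signature zero is diffeomorphic to $S^7$.
\item \emph{(\cite[Lemma 6.2]{KM63}.)} In a closed stably framed $8$-manifold, every element of $\pi_3$ is represented by an embedded $S^3\times D^5$ such that the framing extends over the trace of the surgery.
\item \emph{(\cite{Hae61}.)} If $2m>3(n+1)$, all smooth embeddings $S^n\to S^m$ are isotopic. In particular this holds for $S^4\to S^8$.
\item \emph{(\cite{KS77,HM74}.)} A closed topological $8$-manifold with $H^4(-;\mathbb Z_2)=0$ has a PL structure. A compact PL manifold with the homotopy type of a complex of dimension at most $7$ is smoothable.
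\end{enumerate}
\end{thm}

By (1), $\Sigma^8\#\Sigma^8\cong S^8$, and connected sum with $\Sigma^8$ does not depend on orientations.

\section{The classification of Poincar\'e duality spaces and sphere bundles}\label{sec:3}

Recall that $p:SU(3)\to S^5$ is the principal $SU(2)$-bundle with clutching class $\eta_3$. Thus $SU(3)=(S^3\cup_{\eta_3}e^5)\cup_\beta e^8$ for some $\beta$.

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
A space of type ($\ast$) has a minimal cell structure $K\cup_\phi e^8$, where $K$ is $S^3\cup_{\eta_3}e^5$ or $S^3\vee S^5$. The product of the generators of $H^3$ and $H^5$ is $d(\phi)$ times the generator of $H^8$, where $d:\pi_7(K)\to\mathbb Z$ is a homomorphism. Poincar\'e duality holds exactly when $d(\phi)=\pm1$.

Suppose $K=S^3\cup_{\eta_3}e^5$. In the exact sequence
\[
\pi_8(S^5)\xrightarrow{\partial}\pi_7(S^3)\to\pi_7(SU(3))\to\pi_7(S^5)\xrightarrow{\partial}\pi_6(S^3)
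\]
we have $\partial\nu_5=\eta_3\nu_4$ and $\partial(\eta_5\eta_6)=\eta_3\eta_4\eta_5$. Lemma \ref{lem:groups} gives $\pi_7(SU(3))=0$, so $\beta$ generates $\pi_7(K)$. Then $d(\phi)=\pm1$ forces $\phi=\pm\beta$, and the space is homotopy equivalent to $SU(3)$.

Suppose $K=S^3\vee S^5$. Then $\pi_7(K)=\mathbb Z\{[\iota_3,\iota_5]\}\oplus\pi_7(S^3)\oplus\pi_7(S^5)$ by \cite{Hil55}. The map $d$ is $\pm1$ on $[\iota_3,\iota_5]$ and vanishes on torsion. As the sign of $\phi$ is immaterial, we obtain exactly the spaces $X_{r,s}$.

The operation $Sq^2$ on $H^3$ separates $SU(3)$ from all $X_{r,s}$. To recover $r$ and $s$, we ask whether there is a map $X_{r,s}\to S^k$ inducing an isomorphism on $H_k$, for $k=3$ and $k=5$. After a reflection of $S^k$ we may take it to be the identity on $S^k$.

For $k=5$, its restriction to $K$ must be $(0,\iota_5)$, which sends $\phi$ to $s\eta_5\eta_6$. So the map exists if and only if $s=0$. For $k=3$, its restriction is $(\iota_3,y)$ with $y\in\pi_5(S^3)$, which sends $\phi$ to
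\[
[\iota_3,y]+ra_3\eta_6+s\,y\eta_5\eta_6=ra_3\eta_6.
\]
Indeed, Whitehead products vanish in the group $S^3$, and $\eta_3\eta_4\eta_5\eta_6=6a_3\eta_6=0$. So the map exists if and only if $r=0$.
\end{proof}

\begin{lem}\label{lem:bundles}
There are exactly three $S^3$-bundles over $S^5$ with group $O(4)$: the product, $SU(3)$, and one nontrivial bundle $M_{1,0}$ with a section. We have $M_{1,0}\simeq X_{1,0}$. The three total spaces are stably parallelizable and have different homotopy types.
\end{lem}

\begin{proof}
The action $x\mapsto vxw^{-1}$ of pairs $(v,w)$ of unit quaternions identifies $\pi_4(SO(4))$ with $\pi_4(S^3)\oplus\pi_4(S^3)$. Quaternionic conjugation is an element of $O(4)$ that interchanges the two summands. Hence $(\eta_3,0)$ and $(0,\eta_3)$ both give $SU(3)$. Being a nontrivial principal bundle, it has no section.

The remaining nonzero class $(\eta_3,\eta_3)$ comes from $b\eta_3\in\pi_4(SO(3))$, so its bundle $M_{1,0}$ has a section. By \cite[(3.7)]{JW54}, the bundle coming from $\alpha\in\pi_4(SO(3))$ is homotopy equivalent to $S^3\vee S^5$ with an $8$-cell attached by $[\iota_3,\iota_5]+J\alpha$. Since $J(b\eta_3)=(Jb)\eta_6=a_3\eta_6$, we get $M_{1,0}\simeq X_{1,0}$. The homotopy types differ by Theorem \ref{thm:main} (1). Finally, $\pi_4(SO)=0$, so the disc bundles and their boundaries are stably parallelizable.
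\end{proof}

\section{Framings of $M_{1,0}$ and $SU(3)$}\label{sec:4}

We first recall how a change of framing affects the bordism class. Stable homotopy groups of spaces are reduced, and $N$ is large.

A based map $g:Y\to SO(N)$ defines a stable map $\hat g:Y_+\to S^0$ by
\[
Y_+\wedge S^N\to S^N,\qquad (y,v)\mapsto g(y)v.
\]
The difference $\hat g-\hat1$ vanishes over the base point, so it defines a stable map $Jg:Y\to S^0$. This is natural in $Y$, and for a sphere it is the $J$-homomorphism, up to sign.

Let $F$ be a normal framing of a closed connected manifold $M^n\subset\mathbb R^{n+N}$. Its Pontryagin--Thom collapse is a stable map $c:S^n\to M_+$. Let $z_F\in\pi_n^s(M)$ be the image of $c$. It has degree one for the orientation given by $F$. The bordism class of $F$ is $[M,F]=\hat1\circ c$. For $g:M\to SO(N)$, the class of the twisted framing $gF$ is $\hat g\circ c$. Therefore
\begin{equation}\label{eq:twist}
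[M,gF]-[M,F]=Jg\circ z_F.
\end{equation}

\begin{prop}\label{prop:framing}
Each of $M_{1,0}$ and $SU(3)$ has a framing whose class in $\pi_8^s$ is not in $\im J$.
\end{prop}

\begin{proof}
In each case start with any framing $F$.

\emph{The case $M=M_{1,0}$.} Let $C=S^3\cup_{a_3}e^7$, and consider
\[
h:M\simeq X_{1,0}\longrightarrow S^3\cup_{a_3\eta_6}e^8\longrightarrow C.
\]
The first arrow collapses $S^5$. The second is the identity on $S^3$ and the cone on $\eta_6$ on the top cell. As $z_F$ has degree one, $h\circ z_F:S^8\to C$ projects to $\eta$ on the top cell of $C$. As $\pi_6(SO)=0$, a generator of $\pi_3(SO(N))$ extends to a map $g:C\to SO(N)$, and $Jg|_{S^3}=\pm\nu$. By \eqref{eq:twist} and \eqref{eq:bracket},
\[
[M,(g\circ h)F]-[M,F]=Jg\circ(h\circ z_F)\in\langle\nu,2\nu,\eta\rangle.
\]
By Lemma \ref{lem:toda}, one of the two classes on the left is not in $\im J$.

\emph{The case $M=SU(3)$.} Let $g$ be the inclusion $SU(3)\subset SO(6)\subset SO(N)$, and put $w=z_{gF}-z_F\in\pi_8^s(M)$. This class has degree zero, so it lifts stably to the $5$-skeleton $C=S^3\cup_{\eta_3}e^5$. The projection $p:M\to S^5$ restricts to the collapse map of $C$, and $Jg|_{S^3}=\pm\nu$.

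By the Pontryagin--Thom construction, $p\circ z_F\in\pi_8^s(S^5)=\pi_3^s$ is the class of a fibre of $p$, framed by $F$ and a basis of the tangent space of $S^5$. The fibre is a $3$-sphere on which $g$ represents a generator of $\pi_3(SO(N))$. Applying \eqref{eq:twist} to this sphere gives $p\circ w=\pm\nu$. Now \eqref{eq:twist}, applied to both $gF$ and $F$, and \eqref{eq:bracket} give
\[
[M,g(gF)]-2[M,gF]+[M,F]=Jg\circ w\in\langle\nu,\eta,\nu\rangle.
\]
By Lemma \ref{lem:toda}, one of the classes on the left is not in $\im J$.
\end{proof}

\section{The classification of smooth and topological manifolds}\label{sec:5}

Let $M$ be a smooth manifold of type ($\ast$). By general position and $\pi_2(SO(5))=0$, there is an embedding $e:S^3\times D^5\to M$ representing a generator of $\pi_3(M)\cong\mathbb Z$. Let $\Sigma(M,e)$ be the result of surgery on $e$. It is $3$-connected and has Euler characteristic $\chi(M)+2=2$, so it is a homotopy sphere. Forming the connected sum away from $e$, we have
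\begin{equation}\label{eq:sum}
\Sigma(M\#\Sigma^8,e)\cong\Sigma(M,e)\#\Sigma^8.
\end{equation}

\begin{lem}\label{lem:surgery}
\begin{enumerate}
\item If $\Sigma(M,e)\cong S^8$ for some $e$, then $M$ is diffeomorphic to an $S^3$-bundle over $S^5$.
\item If $M$ is $M_{1,0}$ or $SU(3)$, then $\Sigma(M,e)\cong\Sigma^8$ for some $e$.
\item If $M=S^3\times S^5$, then $\Sigma(M,e)\cong S^8$ for every $e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Reversing the surgery, we obtain $M$ from $S^8=D^4\times S^4\cup S^3\times D^5$ by surgery on an embedding of $D^4\times S^4$. By Theorem \ref{thm:classical} (3) and uniqueness of tubular neighbourhoods, this embedding is isotopic to $(x,y)\mapsto(\alpha(y)x,y)$ for some $\alpha:S^4\to O(4)$. So $M$ consists of two copies of $S^3\times D^5$, glued along $S^3\times S^4$ by the same formula. This is the bundle with clutching map $\alpha$.

(2) Give $M$ the framing of Proposition \ref{prop:framing}, and choose $e$ by Theorem \ref{thm:classical} (2). Then $\Sigma(M,e)$ has a framing whose class is not in $\im J$, so it is not $S^8$.

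(3) Homotopic embeddings of $S^3$ in an $8$-manifold are isotopic, by general position. So, up to isotopy and a reflection of $S^3$, we have $e(x,y)=(x,\alpha(x)y)$, where $D^5\subset S^5$ is a hemisphere and $\alpha:S^3\to O(5)\subset O(6)$. The same formula defines a diffeomorphism of $S^3\times S^5$ carrying the standard embedding to $e$. Surgery on the standard embedding gives $D^4\times S^4\cup S^3\times D^5=S^8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
By \eqref{eq:sum} and Lemma \ref{lem:surgery} (1), one of $M$ and $M\#\Sigma^8$ is an $S^3$-bundle over $S^5$. Hence $M$ is diffeomorphic to $E$ or $E\#\Sigma^8$, where $E$ is one of the three bundles of Lemma \ref{lem:bundles}. The homotopy type of $M$ determines $E$.

Let $E$ be $M_{1,0}$ or $SU(3)$. By Lemma \ref{lem:surgery} (2) and \eqref{eq:sum}, some surgery on $E\#\Sigma^8$ gives $S^8$, so $E\#\Sigma^8$ is again one of the three bundles. It is homotopy equivalent to $E$, so it is diffeomorphic to $E$.

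Let $E=S^3\times S^5$. By Lemma \ref{lem:surgery} (3) and \eqref{eq:sum}, some surgery on $E\#\Sigma^8$ gives $\Sigma^8$, while none on $E$ does. So these two manifolds are not diffeomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Let $M$ be a topological manifold of type ($\ast$). By Theorem \ref{thm:classical} (4), it has a PL structure, and the complement $M_0\simeq S^3\cup e^5$ of the interior of a PL ball is smoothable. The smooth manifold $M_0$ is stably parallelizable because $\pi_2(SO)=\pi_4(SO)=0$, and its signature vanishes because $H_4(M_0)=0$. By Theorem \ref{thm:classical} (1), $\partial M_0$ is diffeomorphic to $S^7$.

Attaching a disc gives a smooth manifold, which is homeomorphic to $M$ by the Alexander trick. Connected sum with $\Sigma^8$ does not change the homeomorphism type, so part (3) shows that $M$ is homeomorphic to $S^3\times S^5$, $SU(3)$ or $M_{1,0}$. The remaining assertions are in Lemma \ref{lem:bundles}.
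\end{proof}

\section{Further discussions}\label{sec:6}

Several steps above have precedents.

\begin{enumerate}
\item The enumeration of cell structures in Section \ref{sec:3} and the identification $M_{1,0}\simeq X_{1,0}$ follow \cite{Wan18}. There the group $\pi_7(S^3\cup_{\eta_3}e^5)$ is quoted from Mukai, and the $X_{r,s}$ are separated by the action of the self-equivalences of $S^3\vee S^5$. We used the classical vanishing of $\pi_7(SU(3))$ and maps to spheres instead.

\item The idea of detecting $\Sigma^8$ by a Toda bracket is due to Frank \cite{Fra68}, who applied it to boundaries of plumbings; see \cite{SZ22} and the related work of Bier and Ray \cite{BR78}. Here the brackets are read off from the cells of the closed manifolds through the standard formula \eqref{eq:twist}.

\item The $SU(3)$ half of Proposition \ref{prop:framing} also follows from the known fact that the left invariant framing represents $\bar\nu$; see \cite{Ste76,Woo76,Min18}. Twisting framings by a representation is a standard device in that subject. Our argument does not require identifying the class of any one framing.

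\item De Sapio \cite{DeS69} studied smooth structures on sphere bundles over spheres with a section. That $(S^3\times S^5)\#\Sigma^8\not\cong S^3\times S^5$ is a special case of the triviality of the inertia group of a product of spheres \cite{Sch71}.
\end{enumerate}

\end{document}
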